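\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Num}{\mathcal N}
\newcommand{\En}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\pr}{\mathbf P}
\newcommand{\ex}{\mathbf E}
\newcommand{\ve}{\mathbf e}
\newcommand{\qv}{\mathbf q}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Counting lattice orientations by out-degree sequence,\\ and deconfinement of monopoles in the ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
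\maketitle

\begin{abstract}
We compare the number of Eulerian orientations of a piece of a lattice, with free boundary, to the number of orientations having one defect of each sign. The theory of the Coulomb phase of ice predicts that in dimension at least three the ratio is bounded away from zero, however far apart the defects are. We prove this for $\Z^d$ when $d$ is large, and for sufficiently spread-out lattices in every dimension $d\ge3$. On the same lattices, the density of defects is linear in their fugacity, and the charge of a cubical cavity of side $r$ has variance at least of order $r^{d-2}$. The proofs use switching identities for the trails of a random decomposition of an Eulerian orientation. No reflection symmetry is needed.
\end{abstract}

\section{Introduction}

We study the number of orientations of a large piece of a lattice with prescribed out-degrees. An orientation obeys the \emph{ice rule} at a vertex if exactly half of the edges there point outwards. A vertex with one outgoing edge too many or too few is a \emph{monopole}. We show, for a wide class of lattices of dimension at least three, that prescribing two opposite monopoles changes the number of orientations by only a bounded factor, wherever they are placed. In the language of physics, the monopoles are \emph{deconfined}.

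The problem of counting orientations that obey the ice rule began with Pauling's estimate~\cite{Pau} of the entropy of ice. Lieb~\cite{Lieb} found their exponential growth rate on the square lattice. Asymptotic formulae are known for graphs with good expansion whose degrees grow at least polylogarithmically with the number of vertices; see Isaev, McKay and Zhang~\cite{IMZ}. These do not apply to large pieces of a fixed lattice. There the accepted physical description in three dimensions is the \emph{Coulomb phase}, in which the arrows behave on large scales like a divergence-free Gaussian field~\cite{HFB,Hen}. One of its basic predictions is that two monopoles can be separated to any distance at a bounded cost in entropy. This prediction underlies the interpretation of defects in spin ice as free magnetic charges~\cite{CMS}.

The corresponding prediction for perfect matchings~\cite{HKMS} has been treated by reflection positivity. Long-range order of monomers was proved by Salmhofer and Seiler~\cite{SS} in sufficiently high dimension, by Taggi~\cite{Tag} on $\Z^d$ for $d\ge3$, and by Klippel, Taggi and Wu~\cite{KTW} for more general reflection positive weights. For the ice model on $\Z^d$, as far as we know, deconfinement had not been proved in any dimension. We prove it for all large $d$, and also for lattices of large coordination number in dimension three. The cubic lattice $\Z^3$ and the diamond lattice are not covered.

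\subsection{The conjecture and our results}

Let $s_1,\dots,s_D$ be a list of non-zero vectors in $\Z^d$, with repetitions allowed. The associated \emph{lattice} $\Lat$ is the $2D$-regular multigraph on $\Z^d$ with an edge between $x$ and $x+s_i$ for each $x$ and $i$. Its \emph{thickness} $k$ is the largest number of disjoint linearly independent triples in the list. Thus $k\ge1$ exactly when the list spans at least three dimensions. The hypercubic lattice $\Z^d$ has $k=\lfloor d/3\rfloor$. The \emph{range-$R$ lattice}, in which $x$ and $y$ are adjacent when $0<\|x-y\|_\infty\le R$, has $k\ge R$ if $d\ge3$.

For a non-empty finite set $\Lambda\subset\Z^d$, let $E(\Lambda)$ be the set of edges with at least one end in $\Lambda$. The \emph{charge} of $v\in\Lambda$ in an orientation of $E(\Lambda)$ is its out-degree minus $D$. For $\qv\in\Z^\Lambda$, let $\Num(\qv)$ be the number of orientations with charges $\qv$. Nothing is required at vertices outside $\Lambda$, so the boundary is free. The \emph{ice orientations} are those with all charges zero. Directing each edge from $x$ to $x+s_i$ shows that $\Num(\zero)>0$. Writing $\ve_a$ for the unit vector at $a$, we can put the prediction in the following form.

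\begin{conj}[Deconfinement]\label{conj}
If $\Lat$ has thickness at least $1$, then $\Num(\ve_a-\ve_b)/\Num(\zero)$ is bounded away from zero, uniformly over all finite $\Lambda$ and all distinct $a,b\in\Lambda$.
\end{conj}

We prove the conjecture whenever the thickness exceeds an absolute constant.

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that, for every lattice of thickness $k\ge1$, every finite $\Lambda$ and all distinct $a,b\in\Lambda$,
\[
\frac{\Num(\ve_a)}{\Num(\zero)}\ge 1-\frac Ck
\qquad\text{and}\qquad
\frac{\Num(\ve_a-\ve_b)}{\Num(\zero)}\ge 1-\frac Ck .
\]
\end{thm}

\begin{cor}
Conjecture~\ref{conj} holds for $\Z^d$ when $d$ is sufficiently large, and for the range-$R$ lattice in every dimension $d\ge3$ when $R$ is sufficiently large.
\end{cor}

We always have $\Num(\ve_a)/\Num(\zero)\le D/(D+1)$, by~\eqref{upper} below. So on $\Z^d$ this ratio is $1-\Theta(1/d)$, uniformly in $\Lambda$ and $a$.

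We also obtain two other features of the Coulomb phase. Give each orientation of $E(\Lambda)$ the weight $z^{\|\qv\|_1}$, and let $Z(z)$ be the total weight. If monopoles were bound in pairs, their density in the bulk would be of order $z^2$. Part (a) of the next theorem shows that it is of order $z$, as in a gas of free particles. Part (b) concerns the charge of a cavity, whose variance should be of the order of its electrostatic capacity.

\begin{thm}\label{t:coulomb}
There are absolute constants $k_0,C,c>0$ such that the following hold for every lattice of thickness $k\ge k_0$ and every finite $\Lambda$.
\begin{itemize}
\item[(a)] For $0\le z<1/2$,
\[
(1+2z)^{(1-C/k)|\Lambda|}\le \frac{Z(z)}{\Num(\zero)}\le(1-2z)^{-|\Lambda|}.
\]
For $0<z\le c$, the weighted mean of $\|\qv\|_1$ lies between $z|\Lambda|$ and $4z|\Lambda|$.
\item[(b)] Let $Q=\{1,\dots,r\}^d$. Suppose that $\Lambda$ is disjoint from $Q$ and contains every vertex outside $Q$ that is adjacent to $Q$. For a uniformly random ice orientation, let $\Phi$ be half the difference between the numbers of edges directed out of $Q$ and into $Q$. Then $\Var\Phi\ge c\,k\,r^{d-2}$.
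\end{itemize}
\end{thm}

Both theorems follow from a result about a single, arbitrary ice orientation. We call its directed edges \emph{arcs}. A \emph{routing} consists of a bijection, at each $v\in\Lambda$, from the arcs entering $v$ to the arcs leaving $v$. It decomposes $E(\Lambda)$ into \emph{closed trails} and \emph{open trails}. The latter start and finish outside $\Lambda$.

\begin{thm}\label{t:routing}
There is an absolute constant $C$ such that the following holds. For every lattice of thickness $k\ge1$, every finite $\Lambda$ and every ice orientation of $E(\Lambda)$, each arc lies on a closed trail of a uniformly random routing with probability at most $C/k$.
\end{thm}

In particular, take any Eulerian orientation of the whole of $\Lat$, with independent uniform bijections at the vertices. Letting $\Lambda$ increase to $\Z^d$ shows that each arc is on a doubly infinite trail with probability at least $1-C/k$.

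Section~\ref{s:prelim} contains notation and some geometric lemmas. The switching relations are derived in Section~\ref{s:switch}. In Section~\ref{s:frame} we outline the method and treat a copy of $\Z^3$ from which a sparse set of edges has been removed. Theorem~\ref{t:routing} is proved in Section~\ref{s:induction}, and the other two theorems in Section~\ref{s:count}. Section~\ref{s:final} lists what remains open, and the Appendix contains one deferred estimate.

\subsection{Further comments}

Random routings are related to the interchange process and to the Lorentz mirror model. Elboim and Sly~\cite{ES} found infinite cycles in the former for $d\ge5$. Elboim, Gloria and Hern\'andez~\cite{EGH} proved that the latter is diffusive over superpolynomial times, for $d\ge4$ and low mirror density.

Our proof of Theorem~\ref{t:routing} follows a scheme introduced by OpenAI~\cite{OAI} for the quantum Heisenberg ferromagnet, as described and applied to the interchange process by Klippel~\cite{Kli}. Three ideas come from these papers: conditioning on the cycles that avoid a marked set to obtain a Markov walk, negative correlation of returns, and induction on the marked set. Lemma~\ref{l:harmonic} is the counterpart of~\cite[Lemma~2.3]{Kli}, with a switching in place of a determinant identity. Lemma~\ref{l:negative} is a version of~\cite[Lemma~2.1]{Kli}, whose use of relative entropy we follow.

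In those papers the small parameter is the temperature, and the ice model has no such parameter. We obtain one by working simultaneously in many edge-disjoint copies of $\Z^3$, whose metrics may be unrelated to each other. All of our estimates are uniform in the orientation, so no prior information about a typical ice orientation is needed.

\section{Preliminaries and notation}\label{s:prelim}

All constants implicit in $O(\cdot)$ are absolute. On $\Z^3$, distances and diameters refer to the sup norm $|\cdot|$. The distance between two edges is that between their midpoints. A set is \emph{connected} if it is connected by nearest-neighbour edges, and \emph{$*$-connected} if it is connected by steps of norm $1$. For an edge $e=xy$ we write $|\nabla h(e)|=|h(x)-h(y)|$.

Fix $k$ disjoint independent triples among $s_1,\dots,s_D$. The edges generated by the $i$th triple form a spanning subgraph of $\Lat$, whose components we call the \emph{frames of class $i$}. Every vertex is in exactly one frame of each class, and distinct frames have no common edge. Using the triple as a basis, we identify each frame $F$ with the nearest-neighbour graph on $\Z^3$, and write $|x-y|_F$ for the resulting distance. For finitely supported functions $\mu,h$ and a set $O$ of edges, put
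\[
I_F(\mu)=\sum_{x,y\in F}\frac{\mu(x)\mu(y)}{1+|x-y|_F},
\qquad
\En_F(h,O)=\sum_{e\in E(F)\setminus O}|\nabla h(e)|^2 .
\]
We write $\En(h,O)$ for the second sum taken over all edges of $\Lat$ outside $O$. Thus $\sum_F\En_F(h,O)\le\En(h,O)$.

\begin{lemma}\label{l:green}
Let $F=\Z^3$, and let $\mu\ge0$ be finitely supported. There is a function $\phi\ge0$ on the edges with $\sum_e\phi(e)^2=O(I_F(\mu))$, such that $\sum_x\mu(x)g(x)\le\sum_e\phi(e)|\nabla g(e)|$ for every finitely supported $g$.
\end{lemma}
\begin{proof}
The Green function $G$ of the graph Laplacian satisfies $G(x,y)=O(1/(1+|x-y|))$; see~\cite[Theorem~4.3.1]{LL}. Take $\phi=|\nabla(G\mu)|$. Summation by parts gives both the inequality and the identity $\sum_e\phi(e)^2=\sum_{x,y}\mu(x)G(x,y)\mu(y)$.
\end{proof}

We use one topological fact, due to Kesten~\cite[Lemma~2.23]{Kes}; see also~\cite{Tim}.

\begin{lemma}\label{l:kesten}
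Let $H\subset\Z^3$ be finite and $*$-connected. The vertices outside $H$ that are at distance $1$ from $H$, and are joined to infinity by a nearest-neighbour path avoiding $H$, form a connected set.
\end{lemma}

Next we define some sparse sets of edges of $\Z^3$, modelled on the renormalisation trees of Sznitman~\cite{Szn} and R\'ath~\cite{Rath}. Put
\[
\ell=2^{20},\qquad L_n=\ell^n,\qquad M=(6\ell+1)^3 .
\]
For $x\in\Z^3$, let $\cC_0(x)$ consist of the sets $\{e\}$ where both ends of $e$ are within distance $2$ of $x$. For $n\ge1$ and $x\in L_n\Z^3$, let $\cC_n(x)$ consist of the unions $A_1\cup A_2$, where $A_i\in\cC_{n-1}(x_i)$ for some $x_1,x_2\in L_{n-1}\Z^3$ with
\[
|x_1-x|,\ |x_2-x|\le3L_n,\qquad |x_1-x_2|\ge L_n/2 .
\]
The members of these families are \emph{Cantor sets}. By induction, the ends of the edges in a member of $\cC_n(x)$ are within distance $4L_n$ of $x$. So if $y_1$ and $y_2$ are ends of edges in $A_1$ and $A_2$ respectively, then
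\begin{equation}\label{level}
L_n/4\le|y_1-y_2|\le8L_n .
\end{equation}
In particular each member of $\cC_n(x)$ has exactly $2^n$ edges.

\begin{lemma}\label{l:cantor}
\begin{itemize}
\item[(a)] $|\cC_n(x)|\le M^{3\cdot2^n}$.
\item[(b)] Let $O$ be a set of edges. Let $\Gamma$ be a connected set of diameter at least $2L_n$, each of whose vertices is within distance $1$ of an end of an edge in $O$. If $y\in\Gamma$, $x\in L_n\Z^3$ and $|x-y|<L_n$, then $O$ contains a member of $\cC_n(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c_n=|\cC_n(x)|$. Then $c_0\le M$ and $c_n\le M^2c_{n-1}^2$. Hence $M^2c_n\le(M^2c_0)^{2^n}$, which gives (a).

We prove (b) by induction, the case $n=0$ being immediate. Put $y_1=y$ and choose $y_2\in\Gamma$ with $|y_2-y|=L_n$. Choose $x_i\in L_{n-1}\Z^3$ with $|x_i-y_i|<L_{n-1}$. Then $x_1$ and $x_2$ satisfy the conditions in the definition, and $O$ contains a member of each $\cC_{n-1}(x_i)$.
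\end{proof}

For a finite set $A$ of edges of $\Lat$, let $\mu_A(x)$ be the number of edges in $A$ incident with $x$. Put $K=2^{11}$. We call $A$ \emph{scattered} if
\begin{equation}\label{scattered}
\sum_{F\text{ of class }i}I_F(\mu_A)\le K|A|\qquad\text{for every }1\le i\le k.
\end{equation}
The left side is at most $(2|A|)^2$, so every set of at most two edges is scattered. The next lemma says that a Cantor set in one frame is sparse as seen from every other frame. It is proved in the Appendix.

\begin{lemma}\label{l:scattered}
Every Cantor set in every frame is scattered.
\end{lemma}

\section{Switching relations}\label{s:switch}

Fix $\Lambda$ and an ice orientation of $E(\Lambda)$, and let $\pi$ be a uniformly random routing. An arc $e$ has tail $e^-$ and head $e^+$. If $e^+\in\Lambda$, then $\pi(e)$ is the arc that follows $e$.

For a set $T$ of arcs, let $O_T$ be the set of arcs on closed trails that avoid $T$. An arc is \emph{terminal} if it is in $T$ or its head is outside $\Lambda$. Note that $e\notin O_T$ if and only if the sequence $e,\pi(e),\pi^2(e),\dots$ contains a terminal arc. For $e\notin O_T$ with $e^+\in\Lambda$, let $\tau_T(e)$ be the first terminal arc among $\pi(e),\pi^2(e),\dots$. Throughout this section, $B$ is a fixed set of terminal arcs.

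\begin{lemma}\label{l:harmonic}
There is a function $h:\Lambda\to[0,1]$, determined by $O_T$, such that
\[
\pr(\tau_T(e)\in B\mid O_T)=h(e^+)\qquad\text{whenever }e\notin O_T\text{ and }e^+\in\Lambda.
\]
Define $\hat h(f)=\one_B(f)$ for terminal $f$, and $\hat h(f)=h(f^+)$ otherwise. Then for each $v\in\Lambda$,
\begin{equation}\label{harmonic}
\sum_{f\notin O_T:\ f^-=v}\bigl(h(v)-\hat h(f)\bigr)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix the value of $O_T$, and let $e,e'\notin O_T$ be distinct arcs with head $v\in\Lambda$. If $\tau_T(e)\ne\tau_T(e')$, we exchange $\pi(e)$ and $\pi(e')$. Otherwise we leave $\pi$ unchanged.

In the first case, consider the sequence $\pi(e),\pi^2(e),\dots,\tau_T(e)$. It does not contain $e'$ before its last term, since then $\tau_T(e')=\tau_T(e)$. It does not contain $e$ before its last term, since then $e\in O_T$. The same holds for the sequence following $e'$. So the switching leaves both sequences intact and exchanges $\tau_T(e)$ with $\tau_T(e')$.

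The switching does not affect the closed trails in $O_T$. Every other arc still leads to a terminal arc, either along its old route or through one of the two sequences. Thus we have an involution that preserves $O_T$ and exchanges $\tau_T(e)$ with $\tau_T(e')$. Hence the conditional probability depends only on $v$, and we call it $h(v)$. If all arcs at $v$ are in $O_T$, we put $h(v)=0$.

At $v$, the routing maps the entering arcs outside $O_T$ bijectively to the leaving arcs outside $O_T$. If $\pi(e)=f$, then $\tau_T(e)$ equals $f$ when $f$ is terminal and $\tau_T(f)$ otherwise. Summing the indicators of $\tau_T(e)\in B$ over these arcs $e$ and taking conditional expectations gives~\eqref{harmonic}.
\end{proof}

We will combine~\eqref{harmonic} with the following identity. Let $h$ be a function on $\Z^d$ with $|\nabla h|=0$ outside $E(\Lambda)$. Let $\delta(x)$ be the number of arcs leaving $x$ minus the number entering $x$. Then
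\begin{equation}\label{energy}
\En(h,O_T)=2\sum_{f\notin O_T}h(f^-)\bigl(h(f^-)-h(f^+)\bigr)-\sum_{x\notin\Lambda}\delta(x)h(x)^2 ,
\end{equation}
where the first sum is over arcs. This follows from $(s-t)^2=2s(s-t)-(s^2-t^2)$, since $\delta$ vanishes on $\Lambda$ and is unchanged by the removal of closed trails.

\begin{lemma}\label{l:negative}
Let $a_1,\dots,a_m\in T$ be distinct arcs with heads in $\Lambda$, and let $\Omega_i$ be the event $\tau_T(a_i)\in B$. Then $\pr(\bigcap_i\Omega_i)\le\prod_i\pr(\Omega_i)$.
\end{lemma}
\begin{proof}
We first express the routing in terms of independent bits, by a standard shuffling construction (see~\cite{AH}). A \emph{switch} acts on two wires, and exchanges them with some fixed probability. A uniform permutation of $D$ wires can be produced by a sequence of independent switches. Indeed, first permute wires $1,\dots,D-1$ uniformly. Then, for $j=D-1,\dots,1$ in turn, exchange wires $j$ and $j+1$ with probability $j/(j+1)$. This moves the last input to a uniform position and leaves the others uniformly arranged.

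Replace each vertex of $\Lambda$ by such a network, and let $\xi_s$ be the state of switch $s$. Let $\gamma_i$ be the path through these networks from $a_i$ to $\tau_T(a_i)$. Paths can be traced backwards uniquely, and each $a_i$ is terminal. So each of the two inputs of a switch is used at most once by $\gamma_1,\dots,\gamma_m$ together.

Put $\Omega=\bigcap_i\Omega_i$. We may assume that $\pr(\Omega)>0$, and we write $\pr'=\pr(\,\cdot\mid\Omega)$. Let $u_i$ be the relative entropy of the law of $\gamma_i$ under $\pr'$ with respect to its law under $\pr$. Let $u_i'$ be the corresponding conditional relative entropy given $\gamma_1,\dots,\gamma_{i-1}$. Since $\Omega_i$ is determined by $\gamma_i$ and $\pr'(\Omega_i)=1$, we have $u_i\ge-\log\pr(\Omega_i)$. By the chain rule,
\[
\sum_iu_i'\le\KL(\pr'\,\|\,\pr)=-\log\pr(\Omega).
\]
It therefore suffices to show that $u_i\le u_i'$.

Let $\alpha$ range over the possible initial segments of $\gamma_i$ that end on arriving at a switch $s=s(\alpha)$ for the first time. Let $\beta$ range over the values of $(\gamma_1,\dots,\gamma_{i-1})$. We regard both as events. For an event $R$, let $\kappa_s(R)$ be the relative entropy of the law of $\xi_s$ under $\pr'(\,\cdot\mid R)$ with respect to its law under $\pr$. The chain rule along $\gamma_i$ gives
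\[
u_i=\sum_\alpha\pr'(\alpha)\,\kappa_s(\alpha),\qquad
u_i'=\sum_\alpha\ \sum_{\beta\text{ avoiding }s}\pr'(\alpha\cap\beta)\,\kappa_s(\alpha\cap\beta),
\]
where terms of probability zero are omitted.

Let $R_\alpha$ be the event that $\alpha$ occurs and some $\gamma_j$ with $j<i$ meets $s$. On this event, $s$ is traversed once by $\gamma_i$, once by $\gamma_j$, and by no other path. Changing $\xi_s$ exchanges the parts of these two paths beyond $s$, and so preserves $R_\alpha\cap\Omega$. Hence this event is independent of $\xi_s$ under $\pr$, and $\kappa_s(R_\alpha)=0$. Now $\alpha$ is the disjoint union of $R_\alpha$ and the events $\alpha\cap\beta$ with $\beta$ avoiding $s$. Convexity of relative entropy, applied for each $\alpha$, gives $u_i\le u_i'$.
\end{proof}

\section{The method, and obstacles in a single frame}\label{s:frame}

We first describe how the relations of Section~\ref{s:switch} will be used.

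\medskip\noindent\textbf{Outline of the method}\smallskip

Step 1. If a set $A$ is contained in $O_T$, then the trail from each arc of $A$ returns to $A$. Lemma~\ref{l:negative} bounds the probability of this by a product of return probabilities.

Step 2. By Lemma~\ref{l:harmonic}, these probabilities are expected values of a function $h$, and~\eqref{energy} bounds the energy of $h$ outside $O_{T\cup A}$.

Step 3. By induction, $O_{T\cup A}$ is unlikely to contain any given scattered set. Consequently, in each frame the values of $h$ on $A$ are controlled by the energy of $h$ in that frame.

Step 4. The energy is shared among $k$ classes of frames, so the average return probability is $O(1/k)$. This reproduces the inductive hypothesis.

\medskip
The following lemma supplies Step 3. Given a set $O$ of edges, we say that a vertex is \emph{trapped} in a frame $F$ if its component in $F-O$ is finite.

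\begin{lemma}\label{l:frame}
There are absolute constants $\varepsilon_0>0$ and $C_1\ge1$ with the following property. Let $O$ be a random subset of a fixed finite set of edges of $F=\Z^3$, and let $0<\varepsilon\le\varepsilon_0$. Suppose that $\pr(A\subseteq O)\le\varepsilon^{|A|}$ whenever $A$ is a Cantor set or a set of two edges.
\begin{itemize}
\item[(a)] Each vertex is trapped with probability at most $C_1\varepsilon^2$.
\item[(b)] For each finitely supported $\mu\ge0$ there is a random variable $W\ge0$, determined by $O$, with $\ex W^2\le C_1I_F(\mu)$ and
\[
\sum_{x\text{ not trapped}}\mu(x)h(x)\le W\,\En_F(h,O)^{1/2}
\]
for all finitely supported $h\ge0$ simultaneously.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\varepsilon_0=1/(2M^3)$. Let $V_O$ be the set of ends of edges in $O$, and let $U$ be the unique infinite component of $\Z^3\setminus V_O$. The complement of $U$ is finite, and we call its $*$-components \emph{holes}. For a hole $H$, let $\partial H$ be the set of vertices outside $H$ at distance $1$ from it. Then $\partial H\subseteq U$. So $\partial H$ is connected by Lemma~\ref{l:kesten}, and no edge of $O$ is incident with it.

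Each $y\in\partial H$ is within distance $1$ of $V_O$. To see this, follow a shortest nearest-neighbour path from $y$ to a vertex of $H$ at distance $1$ from $y$. The first vertex of this path outside $U$ belongs to $V_O$.

Put $\rho(x)=0$ for $x\in U$. For $x$ in a hole $H$, let $\rho(x)$ be the diameter of $H\cup\partial H$, which is also the diameter of $\partial H$. Suppose that $2L_n\le\rho(x)<2L_{n+1}$. Lemma~\ref{l:cantor}(b), with $\Gamma=\partial H$, shows that $O$ contains a member of $\cC_n(x')$ for some $x'\in L_n\Z^3$ within distance $3L_{n+1}$ of $x$. There are at most $M$ such points $x'$. By Lemma~\ref{l:cantor}(a),
\begin{equation}\label{tail}
\pr\bigl(\rho(x)\ge2L_n\bigr)\le\sum_{j\ge n}M(M^3\varepsilon)^{2^j}\le2M(M^3\varepsilon)^{2^n}.
\end{equation}

For (a), suppose that $x$ is trapped. Its component in $F-O$ is disjoint from $U$. At least two edges leave this component, and they belong to $O$. Both ends of each such edge lie in the hole containing $x$. So either $\rho(x)\ge2L_1$, or $O$ contains two edges whose ends are within distance $2L_1$ of $x$. Each event has probability at most an absolute constant times $\varepsilon^2$.

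For (b), put $x^*=x$ if $x$ is not trapped. If $x$ is trapped and lies in the hole $H$, let $x^*$ be any vertex of $\partial H$. For every $x\in H\cup\partial H$, the vertex $x^*$ is joined to $\partial H$ by a path of $F-O$ inside $H\cup\partial H$. This is because any path leaving $H$ does so through $\partial H$.

Now let $e=xy$ be an edge, and put $\rho(e)=\max\{\rho(x),\rho(y)\}$. We claim that $x^*$ and $y^*$ are joined by a path of $F-O$ whose edges are all within distance $\rho(e)$ of $e$. If $x,y\in U$, we use $e$ itself. Otherwise $x\in H$, say, and $y\in H\cup\partial H$, so the claim follows from the connectedness of $\partial H$.

Apply Lemma~\ref{l:green} to the finitely supported function $g(x)=h(x^*)\ge0$. With the claim, this gives
\[
\sum_{x\text{ not trapped}}\mu(x)h(x)\le\sum_e\phi(e)|\nabla g(e)|\le\sum_{f\notin O}w(f)|\nabla h(f)|,
\]
where
\[
w(f)=\sum_e\phi(e)\,\one\{\dist(e,f)\le\rho(e)\}.
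\]
By the Cauchy--Schwarz inequality we may take $W^2=\sum_fw(f)^2$.

By~\eqref{tail}, $\pr(\rho(e)\ge t)\le\psi(t)^2$ for all $t\ge0$, where $\psi(t)^2=4M\cdot2^{-(t/2\ell)^{1/20}}$. Minkowski's inequality gives
\[
\bigl(\ex w(f)^2\bigr)^{1/2}\le\sum_e\psi(\dist(e,f))\,\phi(e).
\]
The symmetric matrix $\psi(\dist(e,f))$ has bounded row sums, and hence bounded operator norm on square-summable functions. Thus $\ex W^2$ is at most an absolute constant times $\sum_e\phi(e)^2$, and Lemma~\ref{l:green} completes the proof.
\end{proof}

\section{Closed trails are rare: proof of Theorem~\ref{t:routing}}\label{s:induction}

Put $\varepsilon=4C_1K/k$. Choose an absolute constant $k_1$ such that $\varepsilon\le\min\{\varepsilon_0,1/(8C_1)\}$ whenever $k\ge k_1$.

\begin{prop}\label{p:induction}
Let $k\ge k_1$, and fix $\Lambda$ and an ice orientation of $E(\Lambda)$. For every set $T$ of arcs and every scattered set $A$,
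\[
\pr(A\subseteq O_T)\le\varepsilon^{|A|}.
\]
\end{prop}
\begin{proof}
We use downward induction on $|T|$. We may assume that $A$ is non-empty and disjoint from $T$, and that its edges have both ends in $\Lambda$, since otherwise the inequality is trivial. This also deals with the initial case $T=E(\Lambda)$.

Put $T'=T\cup A$, which is strictly larger than $T$. Let $h$ be given by Lemma~\ref{l:harmonic} for $T'$ and $B=A$, and extend it by zero outside $\Lambda$. Define
\[
Y=\ex\sum_x\mu_A(x)h(x)=\sum_{a\in A}\ex\bigl(h(a^-)+h(a^+)\bigr).
\]
If $A\subseteq O_T$, then $\tau_{T'}(a)\in A$ for every $a\in A$. So Lemma~\ref{l:negative} and the inequality of arithmetic and geometric means give
\begin{equation}\label{amgm}
\pr(A\subseteq O_T)\le\prod_{a\in A}\ex h(a^+)\le\bigl(Y/|A|\bigr)^{|A|}.
\end{equation}

For every arc $f$ we have $\hat h(f)-h(f^+)\le\one_A(f)$. Hence~\eqref{harmonic} implies, for $v\in\Lambda$, that
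\[
\sum_{f\notin O_{T'}:\ f^-=v}\bigl(h(v)-h(f^+)\bigr)\le|\{a\in A:a^-=v\}|.
\]
Multiplying by $h(v)$, summing over $v$ and using~\eqref{energy}, we obtain
\begin{equation}\label{energybound}
\ex\,\En(h,O_{T'})\le2\sum_{a\in A}\ex h(a^-)\le2Y .
\end{equation}

By the inductive hypothesis and Lemma~\ref{l:scattered}, the set $O_{T'}\cap E(F)$ satisfies the hypothesis of Lemma~\ref{l:frame} in every frame $F$. For each frame meeting the support of $\mu_A$, let $W_F$ be the variable given by that lemma for the restriction of $\mu_A$. Since $h\le1$,
\[
\sum_{x\in F}\mu_A(x)h(x)\le\sum_{x\text{ trapped in }F}\mu_A(x)+W_F\,\En_F(h,O_{T'})^{1/2}.
\]
We sum over these frames and take expectations. Each vertex is in $k$ frames, and $\sum_F\ex W_F^2\le C_1Kk|A|$ by~\eqref{scattered}. The frames are edge-disjoint, so the Cauchy--Schwarz inequality and~\eqref{energybound} yield
\begin{align*}
kY&\le2kC_1\varepsilon^2|A|+\bigl(2C_1Kk|A|\,Y\bigr)^{1/2}\\
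&\le2kC_1\varepsilon^2|A|+\tfrac12kY+C_1K|A| .
\end{align*}
Thus
\[
Y/|A|\le4C_1\varepsilon^2+2C_1K/k\le\varepsilon/2+\varepsilon/2,
\]
and the proposition follows from~\eqref{amgm}.
\end{proof}

Taking $T=\emptyset$ and $|A|=1$ proves Theorem~\ref{t:routing} for $k\ge k_1$. For smaller $k$ the theorem is trivial, provided we take $C\ge k_1$.

\section{From trails to orientations: proofs of Theorems~\ref{t:main} and~\ref{t:coulomb}}\label{s:count}

A \emph{pairing} $P$ partitions the $2D$ edges at each $v\in\Lambda$ into $D$ pairs. It decomposes $E(\Lambda)$ into undirected trails, closed or open, and we let $t(P)$ be their number. An ice orientation together with a routing is the same thing as a pairing together with a direction for each trail. Hence
\begin{equation}\label{pairings}
\sum_P2^{t(P)}=\Num(\zero)\,D!^{\,|\Lambda|}.
\end{equation}
This correspondence is classical; see~\cite{LV}, and~\cite{HIMZ} for a recent application. In this section, expectations refer to a uniformly random ice orientation with a uniformly random routing. Thus $P$ has probability proportional to $2^{t(P)}$, and given $P$, the directions of the trails are independent and uniform.

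Let $J_v$ be the number of pairs at $v$ that belong to open trails, and put $\sigma_v=J_v/(D+1)\in[0,1]$. Applying Theorem~\ref{t:routing} to the arcs entering $v$, and noting that $D\ge k$, we have
\begin{equation}\label{sigma}
\ex\sigma_v=1-O(1/k).
\end{equation}

To count orientations with charges, let $\mathbf j\in\{0,\dots,D\}^\Lambda$, and mark $j_v$ of the pairs at each $v$. An orientation is \emph{compatible} with a marked pairing if each unmarked pair has one arc entering and one leaving, while each marked pair has both entering or both leaving. Let $X(\mathbf j)$ be the number of ways to choose the pairing, the marks and a compatible orientation.

An open trail has exactly two compatible orientations, however it is marked. A closed trail has at most two, and exactly two if it has no marks. Therefore
\begin{equation}\label{X1}
\sum_P2^{t(P)}\prod_v\binom{J_v}{j_v}\le X(\mathbf j)\le\sum_P2^{t(P)}\prod_v\binom D{j_v}.
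\end{equation}

On the other hand, take an orientation with $|q_v|=j_v$ for all $v$. At $v$, there are $D-j_v$ arcs in one direction and $D+j_v$ in the other. To form a compatible marked pairing we match the former injectively to the latter, and then pair up the remaining $2j_v$ arcs. Thus
\begin{equation}\label{X2}
\sum_{\qv:\ |q_v|=j_v\ \forall v}\Num(\qv)\prod_v\frac{(D+j_v)!}{2^{j_v}j_v!}\le X(\mathbf j).
\end{equation}
Equality holds if every $j_v\le1$, since each compatible orientation then has $|q_v|=j_v$ for all $v$.

Combining~\eqref{pairings}, \eqref{X1} and~\eqref{X2}, we obtain
\begin{equation}\label{upper}
\sum_{\qv:\ |q_v|=j_v\ \forall v}\frac{\Num(\qv)}{\Num(\zero)}\le\prod_v\frac{2^{j_v}D!^2}{(D+j_v)!\,(D-j_v)!}\le\prod_v2^{j_v},
\end{equation}
and, for each $S\subseteq\Lambda$,
\begin{equation}\label{lower}
\sum_{\qv:\ |q_v|=\one_S(v)\ \forall v}\frac{\Num(\qv)}{\Num(\zero)}\ge\ex\prod_{v\in S}(2\sigma_v).
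\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Reversing every arc shows that $\Num(-\qv)=\Num(\qv)$. So~\eqref{lower} with $S=\{a\}$ gives $\Num(\ve_a)/\Num(\zero)\ge\ex\sigma_a$, and the first bound follows from~\eqref{sigma}.

For $S=\{a,b\}$, the right side of~\eqref{lower} comes from the marked pairings with both marks on open trails. If the marks are on different trails, then exactly half of the compatible orientations give $a$ and $b$ opposite charges. If they are on the same trail, then all of them do. Hence
\[
\frac{2\Num(\ve_a-\ve_b)}{\Num(\zero)}\ge\tfrac12\,\ex(4\sigma_a\sigma_b)\ge2(\ex\sigma_a+\ex\sigma_b-1),
\]
and~\eqref{sigma} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coulomb}]
For (a), multiplying~\eqref{upper} by $z^{\|\mathbf j\|_1}$ and summing gives the upper bound. Similarly~\eqref{lower} gives
\[
\frac{Z(z)}{\Num(\zero)}\ge\ex\prod_v(1+2z\sigma_v)\ge\ex(1+2z)^{\sum_v\sigma_v}\ge(1+2z)^{\sum_v\ex\sigma_v}.
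\]
Here the second inequality uses $0\le\sigma_v\le1$, and the third is Jensen's. The lower bound now follows from~\eqref{sigma}.

The function $p(z)=|\Lambda|^{-1}\log(Z(z)/\Num(\zero))$ is convex in $\log z$. Its derivative with respect to $\log z$ is the weighted mean of $\|\qv\|_1/|\Lambda|$. This mean therefore lies between $p(z)-p(z/\mathrm e)$ and $p(\mathrm ez)-p(z)$. The bounds just proved give
\begin{align*}
p(z)-p(z/\mathrm e)&\ge(2-2/\mathrm e-2C/k)z+O(z^2),\\
p(\mathrm ez)-p(z)&\le(2\mathrm e-2+2C/k)z+O(z^2).
\end{align*}
The rest of (a) follows if $k_0\ge10C$ and $c$ is small enough.

For (b), we also require $k_0\ge k_1$. Let $n_{\rm out}$ be the number of open trails that start in $Q$ and finish outside $Q$, and let $n_{\rm in}$ be the number that go the other way. Then $\Phi=(n_{\rm out}-n_{\rm in})/2$. Given the pairing, the directions of these trails are independent and uniform, so
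\begin{equation}\label{variance}
\Var\Phi=\tfrac14\,\ex(n_{\rm out}+n_{\rm in}).
\end{equation}

From now on we condition on the orientation. Apply Lemma~\ref{l:harmonic} with $T=\emptyset$, and with $B$ the set of arcs whose head is in $Q$. Extend $h$ by $1$ on $Q$ and by $0$ outside $Q\cup\Lambda$. Then $\hat h(f)=h(f^+)$ for every arc $f$. By the assumption on $\Lambda$, we have $|\nabla h|=0$ outside $E(\Lambda)$, so~\eqref{energy} applies.

In the first sum in~\eqref{energy}, the arcs with tail in $\Lambda$ contribute zero by~\eqref{harmonic}. Those with tail outside $Q\cup\Lambda$ also contribute zero. Those with tail in $Q$ contribute $\sum(1-h(f^+))=\ex(n_{\rm out}\mid O_\emptyset)$. The second sum equals $n_{\rm out}-n_{\rm in}$, which is determined by the orientation. Consequently
\begin{equation}\label{ohm}
\En(h,O_\emptyset)=\ex(n_{\rm out}+n_{\rm in}\mid O_\emptyset).
\end{equation}

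Let $F$ be a frame with $m=|Q\cap F|\ge1$. Since $F$ projects injectively onto some three of the $d$ coordinates, $m\le r^3$. Among any distinct points of $\Z^3$, the $j$th nearest to a given vertex is at distance at least $(j^{1/3}-1)/2$ from it. Hence $I_F(\one_Q)=O(m^{5/3})$.

By Proposition~\ref{p:induction} and Lemma~\ref{l:scattered}, we may apply Lemma~\ref{l:frame} to $O_\emptyset\cap E(F)$. Since $h=1$ on $Q$ and $C_1\varepsilon^2\le1/2$, this gives
\[
m/2\le\bigl(C_1I_F(\one_Q)\bigr)^{1/2}\bigl(\ex\,\En_F(h,O_\emptyset)\bigr)^{1/2}.
\]
Thus $\ex\,\En_F(h,O_\emptyset)\ge c'm^{1/3}\ge c'm/r^2$ for an absolute constant $c'>0$. The values of $m$ sum to $kr^d$ over all frames, so $\ex\,\En(h,O_\emptyset)\ge c'kr^{d-2}$. This holds for every ice orientation, and (b) follows from~\eqref{variance} and~\eqref{ohm}.
\end{proof}

\section{Concluding remarks}\label{s:final}

The thickness required by our proof is very large, mainly because of the count of Cantor sets in Lemma~\ref{l:cantor}. We have not tried to reduce it. Conjecture~\ref{conj} remains open for $\Z^3$, as does its analogue for the diamond lattice. The relations of Section~\ref{s:switch} hold on those graphs too, but one would need a much more efficient way to show that the closed trails do not obstruct the open ones.

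We have used the free boundary to supply the open trails, and have not treated periodic boundary conditions. The theory of the Coulomb phase also predicts an upper bound of order $r^{d-2}$ in Theorem~\ref{t:coulomb}(b) when the outer boundary is far away, and an interaction between monopoles of order $\|a-b\|^{2-d}$. Neither is proved here.

\begin{thebibliography}{99}

\bibitem{AH} O.~Angel and A.~E.~Holroyd, Perfect shuffling by lazy swaps, \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{CMS} C.~Castelnovo, R.~Moessner and S.~L.~Sondhi, Magnetic monopoles in spin ice, \emph{Nature} 451 (2008), 42--45.

\bibitem{EGH} D.~Elboim, A.~Gloria and F.~Hern\'andez, Diffusivity of the Lorentz mirror walk in high dimensions, arXiv:2505.01341.

\bibitem{ES} D.~Elboim and A.~Sly, Infinite cycles in the interchange process in five dimensions, arXiv:2211.17023.

\bibitem{HIMZ} M.~Hasheminezhad, M.~Isaev, B.~D.~McKay and R.-R.~Zhang, On Pauling's residual entropy estimate for regular graphs with growing degree, arXiv:2509.20671.

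\bibitem{Hen} C.~L.~Henley, The ``Coulomb phase'' in frustrated systems, \emph{Annu. Rev. Condens. Matter Phys.} 1 (2010), 179--210.

\bibitem{HFB} M.~Hermele, M.~P.~A.~Fisher and L.~Balents, Pyrochlore photons: the $U(1)$ spin liquid in a $S=1/2$ three-dimensional frustrated magnet, \emph{Phys. Rev. B} 69 (2004), 064404.

\bibitem{HKMS} D.~A.~Huse, W.~Krauth, R.~Moessner and S.~L.~Sondhi, Coulomb and liquid dimer models in three dimensions, \emph{Phys. Rev. Lett.} 91 (2003), 167004.

\bibitem{IMZ} M.~Isaev, B.~D.~McKay and R.-R.~Zhang, Cumulant expansion for counting Eulerian orientations, \emph{J. Combin. Theory Ser. B} 172 (2025).

\bibitem{Kes} H.~Kesten, Aspects of first passage percolation, in \emph{Lecture Notes in Math.} 1180, Springer, 1986, 125--264.

\bibitem{Kli} A.~Klippel, Infinite cycles and the Poisson--Dirichlet law for random interchange, arXiv:2612.42698.

\bibitem{KTW} A.~Klippel, L.~Taggi and W.~Wu, Dimer model and random lattice permutations with general weights, arXiv:2609.29671.

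\bibitem{LV} M.~Las Vergnas, Le polyn\^ome de Martin d'un graphe eul\'erien, \emph{Ann. Discrete Math.} 17 (1983), 397--411.

\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Lieb} E.~H.~Lieb, Residual entropy of square ice, \emph{Phys. Rev.} 162 (1967), 162--172.

\bibitem{OAI} OpenAI, Spontaneous magnetization in the quantum Heisenberg ferromagnet, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pau} L.~Pauling, The structure and entropy of ice and of other crystals with some randomness of atomic arrangement, \emph{J. Amer. Chem. Soc.} 57 (1935), 2680--2684.

\bibitem{Rath} B.~R\'ath, A short proof of the phase transition for the vacant set of random interlacements, \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{SS} M.~Salmhofer and E.~Seiler, Proof of chiral symmetry breaking in strongly coupled lattice gauge theory, \emph{Comm. Math. Phys.} 139 (1991).

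\bibitem{Szn} A.-S.~Sznitman, Decoupling inequalities and interlacement percolation on $G\times\Z$, \emph{Invent. Math.} 187 (2012), 645--706.

\bibitem{Tag} L.~Taggi, Uniformly positive correlations in the dimer model and macroscopic interacting self-avoiding walk in $\Z^d$, $d\ge3$, \emph{Comm. Pure Appl. Math.} 75 (2022), 1183--1236.

\bibitem{Tim} \'A.~Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\end{thebibliography}

\appendix
\section{Cantor sets are scattered}

\begin{proof}[Proof of Lemma~\ref{l:scattered}]
Let $A$ be a Cantor set in a frame $F$, and let $X$ be the set of ends of its edges. By~\eqref{level}, the edges of $A$ are disjoint. So $\mu_A=\one_X$ and $|X|=2|A|$.

The construction of $A$ arranges its edges as the leaves of a binary tree. Two points $x,y\in X$ on different edges have \emph{level} $j$ if the lowest common ancestor of these edges has height $j$. In that case $L_j/4\le|x-y|_F\le8L_j$ by~\eqref{level}.

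Let $F'$ be any frame, and let $r\ge1$ be an integer. Let $X'$ be the set of points of $X$ in some ball of radius $r$ in $F'$. We show that
\begin{equation}\label{ball}
|X'|\le2^7r^{9/20}.
\end{equation}

Let $u_1,\dots,u_4$ be differences of points of $X'$, and put $N=(17r)^3$. Consider the $(N+1)^4$ combinations $\sum_ic_iu_i$ with integers $0\le c_i\le N$. Their coordinates in the basis of $F'$ are integers of absolute value at most $8rN$. So they take at most $(17rN)^3=N^4$ values, and two of them coincide. Hence there is a non-trivial integer relation
\[
\sum_{i=1}^4c_iu_i=0,\qquad |c_i|\le N .
\]
This is a relation between vectors in $\Z^d$, so it also holds in the coordinates of $F$.

Let $g$ be the least integer with $\ell^g>96N$. Suppose that more than $3g$ levels occur among pairs of points of $X'$. Then we can choose $u_1,\dots,u_4$ with levels $j_1,\dots,j_4$ satisfying $j_{i+1}\ge j_i+g$. Let $i$ be the largest index with $c_i\ne0$. The relation gives
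\[
L_{j_i}/4\le|u_i|_F\le3N\cdot8L_{j_i}\ell^{-g},
\]
contrary to the choice of $g$. So at most $3g$ levels occur.

A set of leaves of a binary tree whose pairwise lowest common ancestors have at most $3g$ different heights has at most $2^{3g}$ elements. Thus $|X'|\le2^{3g+1}$. Since $96\cdot17^3<\ell$, we have $g\le2+\frac3{20}\log_2r$, and~\eqref{ball} follows.

Finally, let $x\in X\cap F'$. We group the points $y\in X\cap F'$ according to the integer $t\ge0$ with $2^t\le1+|x-y|_{F'}<2^{t+1}$. Then~\eqref{ball} gives
\[
\sum_{y\in X\cap F'}\frac1{1+|x-y|_{F'}}\le\sum_{t\ge0}2^{-t}\cdot2^7\cdot2^{9(t+1)/20}<2^{10}.
\]
Each of the $2|A|$ points of $X$ lies in exactly one frame of any given class. Summing over these points gives~\eqref{scattered} with $K=2^{11}$.
\end{proof}

\end{document}
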